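# Two-sided Walker para-Kähler spaces with several congruences of self-dual null strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four-dimensional para-Kähler spaces with a nonexpanding congruence of self-dual null strings are studied. All analytic metrics of this class which are not conformally flat and admit a further self-dual congruence are found in closed form. In particular, general metrics of the types $[\mathrm{II}]^{ne}\otimes[\mathrm D]^{nn}$, $[\mathrm{II}]^{nee}\otimes[\mathrm D]^{nn}$, $[\mathrm D]^{ne}\otimes[\mathrm D]^{nn}$ and $[\mathrm{III}]^{ne}\otimes[\mathrm O]^{n}$ are obtained.

## 1 Introduction

### 1.1 Background

A congruence of null strings is a foliation of a complex or neutral 4-manifold by totally null surfaces. It is either self-dual (SD) or anti-self-dual (ASD), and it is *nonexpanding* if its tangent distribution is parallel. A para-Kähler space carries two nonexpanding congruences of one duality, taken here to be ASD.

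Chudecki [1, Theorem 3.6] found the general para-Kähler metric which also has a nonexpanding SD congruence. Unless it is conformally flat, such a metric has at most two more SD congruences. Theorems 3.7–3.9 of [1] find the metrics with a second one under two assumptions: the curvature scalar is nonzero, and the new congruence meets one of the ASD congruences without twist. Three problems were left open:

1. the types $\{[\mathrm{II,D}]^{ne}\otimes[\mathrm D]^{nn},[--,--,++,++]\}$, where both intersections twist [1, §3.3.2];
2. the type $[\mathrm{II}]^{nee}\otimes[\mathrm D]^{nn}$, with three SD congruences [1, §3.3.1];
3. the type $[\mathrm{III}]^{ne}\otimes[\mathrm O]^{n}$, which was reduced to six equations with three special solutions [1, §3.4.2].

The sequel [2] treats an expanding congruence generated by a multiple Penrose spinor, and leaves its non-Einstein normal forms with two twisting intersections unanalysed. The results of [3, 4] concern Einstein spaces, which cannot have the types above. Three SD congruences are studied in [5] without the para-Kähler condition. As far as we know, problems 1–3 have remained open.

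### 1.2 Summary of main results

We remove both assumptions and solve all three problems. The main result is Theorem 3.1: if both intersections twist, the metric belongs to one of five explicit families. Theorem 4.2 shows that the metrics with three SD congruences form two families. Theorem 4.3 lists all metrics of the type $[\mathrm{III}]^{ne}\otimes[\mathrm O]^n$. Theorem 4.4 shows that exactly two metrics of type D have two twisting intersections.

The proof describes the new null strings by the system $u_{pp}=A$, $u_{qq}=B$. Systems of this shape with a four-parameter family of solutions were studied by Hill and Nurowski [6]; ours have three parameters. The quartic curve in §3.3 is modelled on Lie's treatment of surfaces of double translation. Section 3.4 uses the connection of a Veronese web [7] and adapts Randall's prolongation [8].

### 1.3 Abbreviations and conventions

We use the symbols of [1]. The first bracket is the SD Petrov–Penrose type and the second is the ASD type. Each superscript $n$ or $e$ denotes a nonexpanding or an expanding congruence. An intersection of an SD and an ASD congruence is marked $++$ if it has expansion and twist, and $--$ if it has neither.

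All objects are holomorphic or real analytic, and all statements are local, near a generic point. For a function, "$\neq0$" means "not identically zero". In the real case $\ln$ means $\ln|\cdot|$, and arguments about algebraic curves are applied to the complexification.

## 2 Preliminaries

### 2.1 The metric and the null string equations

We recall [1, Theorem 3.6 and §3.3.1], writing $A,B,z$ for $\mathcal A,-\mathcal B,-n$. A para-Kähler metric with a nonexpanding SD congruence has the form
$$\tfrac12ds^2=dq\,(dy-B\,dq)-dp\,(dx-A\,dp),\qquad A=A(q,p,x),\quad B=B(q,p,y).\tag{2.1}$$
The nonexpanding strings are $q,p=\mathrm{const}$. Any other SD congruence is spanned by
$$\mathcal X=\partial_q+z\partial_x+B\partial_y,\qquad \mathcal Y=\partial_p+A\partial_x+z\partial_y,$$
where $z(q,p,x,y)$ is subject only to
$$\mathcal Xz=B_p+zB_y,\qquad \mathcal Yz=A_q+zA_x.\tag{2.2}$$
These equations imply $Q(z)=0$, where
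$$Q(z)=\kappa z^2+2(A_{qx}-B_{py})z+A_{qq}-B_{pp}+A_xB_p-A_qB_y,\qquad\kappa=A_{xx}-B_{yy}.$$
Up to a factor, $Q$ is the SD Weyl quartic with its multiple root at infinity. The ASD Weyl spinor vanishes exactly when $\kappa=0$.

Given a solution $z$, put
$$r=z_x,\quad s=z_y,\quad P=A_{qx}+zA_{xx},\quad\tilde P=B_{py}+zB_{yy},\quad\Delta=P-\tilde P=\tfrac12Q'(z).$$
The SD type is II if $\kappa\Delta\ne0$, D if $\kappa\neq0=\Delta$, and III if $\kappa=0\neq\Delta$. If $\kappa=\Delta=0$ the metric is conformally flat. **We exclude conformally flat metrics throughout.**

The two intersections with the ASD congruences are $++$ when $r\ne0$ and $s\neq0$, respectively. The congruence is nonexpanding when $r=s=0$.

### 2.2 The potential

Let $(a,b)$ be coordinates on the surface $\mathcal N$ of strings of the second congruence. In the coordinates $(q,p,a,b)$ we have $\mathcal X=\partial_q$ and $\mathcal Y=\partial_p$. Since $\mathcal Xx=\mathcal Yy$, there is a *potential* $u(q,p,a,b)$ with
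$$x=u_p,\quad y=u_q,\quad z=u_{qp},\quad A=u_{pp},\quad B=u_{qq}.$$
The metric becomes
$$\tfrac12ds^2=dq\,(u_{qa}\,da+u_{qb}\,db)-dp\,(u_{pa}\,da+u_{pb}\,db).\tag{2.3}$$

From now on $d$ is the differential on $\mathcal N$, with $q,p$ as parameters. Subscripts on $A,B,z,r,s$ still refer to $(q,p,x,y)$. We have
$$du_p\wedge du_q\neq0,\qquad du_{pp}=A_x\,du_p,\qquad du_{qq}=B_y\,du_q,\qquad du_{qp}=r\,du_p+s\,du_q.\tag{2.4}$$
So $\ker du_p$ is spanned by a vector field $V(q)$ on $\mathcal N$ independent of $p$. Likewise $\ker du_q$ is spanned by a field $W(p)$. Then
$$Vu=f(q,a,b),\qquad Wu=h(p,a,b).\tag{2.5}$$
Conversely, (2.5) and $du_p\wedge du_q\ne0$ make $u_{pp}$ a function of $(q,p,u_p)$ and $u_{qq}$ a function of $(q,p,u_q)$. Thus they give a solution of (2.2).

The gauge freedom consists of separate changes of $q$, of $p$ and of $(a,b)$, the shifts $u\to u+\sigma(q,p)+\chi(a,b)$, and the *mirror* $(q,p,u)\to(p,q,-u)$.

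### 2.3 Two plane curves

Normalize $V=\partial_a+v\partial_b$ and $W=\partial_a+w\partial_b$. Evaluating the last equation of (2.4) on $V$ and $W$ gives
$$rs=-v_qw_p/(v-w)^2.$$
Assume $rs\ne0$. At each point of $\mathcal N$, the vectors $\mathbf V=(V,f)$ and $\mathbf W=(W,h)$ then trace arcs $\Gamma_1$ and $\Gamma_2$ in the projective plane. These are the graphs of functions $f(v)$ and $h(w)$. Put
$$\ell=f-h-h'(v-w),\qquad\tilde\ell=h-f-f'(w-v).$$
From $u_b=(f-h)/(v-w)$ we get $u_{pb}=w_p\ell/(v-w)^2$ and $u_{qb}=v_q\tilde\ell/(v-w)^2$. Hence $\ell\tilde\ell\neq0$. Since $P=\partial_q\partial_p\ln u_{pb}$ and $\tilde P=\partial_q\partial_p\ln u_{qb}$,
$$P=2rs+v_qw_p\,h''\tilde\ell/\ell^2,\qquad\tilde P=2rs+v_qw_p\,f''\ell/\tilde\ell^2.\tag{2.6}$$

The next lemma is the classical Reiss relation for conics, with its converse.

**Lemma 2.1.** *$\Delta=0$ if and only if $\Gamma_1$ and $\Gamma_2$ lie on a common, possibly reducible, conic.*

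*Proof.* By (2.6), $\Delta=0$ means $f''/\tilde\ell^3=h''/\ell^3$. This holds for two lines. On a smooth conic with polar form $\Phi$, both sides are the same constant multiple of $\Phi(\mathbf V,\mathbf W)^{-3}$.

Conversely, assume the relation. If $h''=0$, then $f''=0$. Otherwise fix $\mathbf W$, so that the relation is a second-order ODE for $f$. Take the smooth conic which has second-order contact with $\Gamma_2$ at $\mathbf W$ and touches $\Gamma_1$ at a chosen point. It solves the same initial value problem, so it contains $\Gamma_1$. It is therefore independent of $\mathbf W$, and contains $\Gamma_2$. ∎

**Lemma 2.2.** *If $rs\ne0$ and $\Delta=0$, both arcs are lines, and $(\ln r)_{xy}=(\ln s)_{xy}=0$.*

*Proof.* Fix $(q,p)$ and write $\alpha(x),\beta(y),\phi(x),\psi(y)$ for $A_{xx},B_{yy},A_{qx},B_{py}$. We have $\kappa=\alpha-\beta\ne0$, $\kappa z=\psi-\phi$ and $\kappa z^2=Q(0)$. Apply $\partial_x\partial_y$ to the last equation, using $\kappa_{xy}=(\kappa z)_{xy}=0$. This gives $2\kappa rs=\alpha\psi-\beta\phi=\kappa P$. So $P=\tilde P=2rs$, and both arcs are lines by (2.6).

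Suppose $\alpha$ is constant. Then $r=-\phi'(x)/\kappa(y)$, which proves the claim for $r$. Moreover $\phi'=-\kappa P/(2s)$, where $P$ and $s$ are affine in $\phi$ with coefficients depending on $y$. If $\phi'$ is nonconstant, it is a nondegenerate Möbius function of $\phi$ independent of $y$. Its denominator $s$ is then fixed up to a factor depending on $y$. If $\phi'$ is constant, then $(\ln rs)_y=\alpha/(2r)$ is independent of $x$. Either way the claim for $s$ follows. The case of constant $\beta$ is symmetric.

Suppose neither is constant, and use $\alpha,\beta$ as variables. Since $Q(0)$ is a sum of four products, the functions
$$\beta\mapsto\frac{(\psi-\phi(x))^2}{\alpha(x)-\beta}$$
span a space of dimension at most four. A relation among five of them shows that $\psi$ is algebraic in $\beta$. On the Riemann surface of $\psi$ their poles lie in a fixed finite set. So for generic $x$, every branch of $\psi$ takes the value $\phi(x)$ at $\beta=\alpha(x)$. Hence $\phi=R(\alpha)$ and $\psi=R(\beta)$ for one rational function $R$, which is not affine because $r\neq0$.

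Now $-z$ is the slope and $P$ is the intercept of a chord of the graph of $R$. The identity $P=2rs$ reads $P=g_1(\alpha)g_2(\beta)z_\alpha z_\beta$, with $g_1,g_2$ necessarily rational. If the graph had degree at least three, a generic tangent would meet it again at a generic point. For that chord $z_\alpha=0$, so $P=0$. All tangents would then pass through the origin, which is impossible. So the graph is a conic, and $z$ equals $c_0+c_1(\alpha+\beta)$ or $c_0+c_1(\alpha-c_2)^{-1}(\beta-c_2)^{-1}$. Both forms satisfy the claim. ∎

## 3 Spaces with the intersections $[--,--,++,++]$

### 3.1 The general metric

**Theorem 3.1.** *A metric (2.1) which is not conformally flat admits a second SD congruence with $rs\ne0$ if and only if it can be written as (2.3) with one of the following potentials.*

| | Potential $u$ | Conditions | SD type |
|---|---|---|---|
| (i) | $\dfrac{F(b-pa)-H(b-qa)}{q-p}$ | the graphs of $F,H$ lie on no common conic | $[\mathrm{III}]^{ne}$ |
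| (ii) | $c\ln\det(\mathbf v,\mathbf w,(1,a,b))$ | $\mathbf v,\mathbf w$ lie on no common conic | $[\mathrm{III}]^{ne}$ |
| (iii) | $\dfrac{(b-qa+F)(b-pa+H)}{q-p}$ | $(F'',H'')\ne(0,0)$ | $[\mathrm{II}]^{nee}$ |
| (iv) | $(F+H)\ln(b-qa-p)-F\ln a$ | $F'H'\neq0$ | $[\mathrm D]^{ne}$ if $F''=H''=0$, otherwise $[\mathrm{II}]^{ne}$ |
| (v) | $H\ln(b-qa+qp+K)$ | $H'\ne0$ | $[\mathrm D]^{ne}$ if $H''=K''=0$, otherwise $[\mathrm{II}]^{ne}$ |

*Here $F=F(q)$, $H=H(p)$ and $K=K(p)$ are arbitrary, and in (i) $F$ and $H$ multiply the brackets. In (ii), $c\neq0$ is a constant and $\mathbf v(q),\mathbf w(p)$ are nonconstant curves in the projective plane. The superscripts count all SD congruences.*

Sections 3.2–3.4 show that $u$ has one of these forms. Section 3.5 proves the converse and determines the types.

### 3.2 Commuting fields

**Lemma 3.2.** *If $V(q)$ and $W(p)$ can be rescaled so that $[V(q),W(p)]=0$ for all $q,p$, then $u$ has one of the forms (i)–(v).*

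*Proof.* Each family contains a frame, and the centralizer of a frame has dimension at most two. So the families span simply transitive two-dimensional Lie algebras $\mathfrak v$ and $\mathfrak w$ which centralize each other.

By (2.5), $Vh=Wf$. Define a 1-form $\varphi$ by $\varphi(V)=f$ at two values of $q$. Then $f-\varphi(V)$ is annihilated by every $W$, so it depends on $q$ only. Also, for $V_1,V_2\in\mathfrak v$,
$$W\big(d\varphi(V_1,V_2)\big)=V_1V_2h-V_2V_1h-[V_1,V_2]h=0.$$
Thus $d\varphi(V_1,V_2)$ is constant.

In the abelian case, normalize $V=\partial_a+q\partial_b$ and $W=\partial_a+p\partial_b$. A gauge shift gives $\varphi=\epsilon(b\,da-a\,db)$ with $\epsilon$ constant. Hence $f=\epsilon(b-qa)+F$ and $h=-\epsilon(b-pa)+H$. Solving (2.5) gives the potential (i) plus $\epsilon(b-qa)(b-pa)/(q-p)$. If $\epsilon\neq0$, we reach $\epsilon=1$ by scaling $(a,b)$ and, if necessary, reversing the signs of $q,p,a$. This is (iii), up to gauge and the sign of $H$.

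In the nonabelian case, normalize $V=a\partial_a+qa\partial_b$ and $W=a\partial_a+(b-p)\partial_b$. Adding to $\varphi$ a form which is constant on $\mathfrak v$ makes it closed, so it can be gauged away. Then $f=-F(q)$ and $h=H(p)$, which gives the form (iv). If $F$ is constant, this is gauge equivalent to $H\ln(b-qa-p)$ with a new $H$. The change $(q,a,b)\to(1/q,b,a)$ turns it into the form (v). Constant $H$ is the mirror case. Finally, (v) with constant $H$ has the form (ii). ∎

### 3.3 Neither arc is a line

In this case Lemmas 2.1 and 2.2 show that the arcs lie on no common conic.

Write $\mathbf X=(X,\phi)$ and $\mathbf Y=(Y,\psi)$, with $X,Y$ tangent to $\mathcal N$, and put $\mathbf Z=(0,1)$. Let $\mathcal Q$ be the space of quadratic forms in $\mathbf X$ vanishing at $\mathbf Z$. It contains
$$S_{\mathbf W}(\mathbf X)=\det(\mathbf X,\mathbf W,\partial_X\mathbf W),\qquad S_{\mathbf V}(\mathbf X)=\det(\mathbf X,\mathbf V,\partial_X\mathbf V).$$
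The compatibility condition of (2.5) is
$$S_{\mathbf W}(\mathbf V)+S_{\mathbf V}(\mathbf W)=0.\tag{3.1}$$

**Lemma 3.3.** *There is $T\in\mathcal Q\otimes\mathcal Q$, depending only on the point of $\mathcal N$, such that*
$$S_{\mathbf W}=T(\cdot\,;\mathbf W),\qquad S_{\mathbf V}=-T(\mathbf V;\cdot),\qquad T(\mathbf X;\mathbf X)\equiv0.\tag{3.2}$$

*Proof.* The conditions are linear in $T$, so it suffices to solve them over $\mathbb C$ at each generic point. By (3.1), the function $S_{\mathbf W}(\mathbf V)$ is a restriction of an element of $\mathcal Q$ in each variable separately. Hence it equals $T(\mathbf V;\mathbf W)$ on $\Gamma_1\times\Gamma_2$ for some $T\in\mathcal Q\otimes\mathcal Q$.

We need one formula. Suppose $\Gamma_2$ lies on a reduced algebraic curve $\Phi=0$, with coefficients depending on the point of $\mathcal N$. For $\mathbf X$ on the tangent line $t_{\mathbf W}$, write $\det(\mathbf X,\mathbf W,\cdot)=k\operatorname{grad}\Phi(\mathbf W)$. Differentiating $\Phi(\mathbf W)=0$ along $\mathcal N$ gives
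$$S_{\mathbf W}(\mathbf X)=-k\,(\partial_X\Phi)(\mathbf W).\tag{3.3}$$
The same formula holds for $\Gamma_1$ and $\mathbf V$.

*Case A: one arc lies on a conic through $\mathbf Z$.* By symmetry let this arc be $\Gamma_2$, on the smooth conic $c_2\in\mathcal Q$.

We first arrange $S_{\mathbf W}=T(\cdot\,;\mathbf W)$. This is automatic unless $\Gamma_1$ lies on a smooth conic $c_1\in\mathcal Q$. In that case
$$S_{\mathbf W}=T(\cdot\,;\mathbf W)+\mu(\mathbf W)c_1,\qquad \mu=-T(\mathbf W;\mathbf W)/c_1(\mathbf W).$$
Restrict this equation to $t_{\mathbf W}$ and use (3.3) with $\Phi=c_2$. Since $c_1$ contains no line, $\mu$ is regular on the whole conic $c_2=0$ and vanishes at $\mathbf Z$. So $\mu$ extends to an element of $\mathcal Q$, and we add $c_1\otimes\mu$ to $T$.

Now $T(\mathbf X;\mathbf X)$ vanishes on $\Gamma_2$ and is singular at $\mathbf Z$. So it equals $\mu'c_2$ with $\mu'\in\mathcal Q$. Subtracting $\mu'\otimes c_2$ from $T$ gives the third identity of (3.2). Finally, $S_{\mathbf V}+T(\mathbf V;\cdot)$ is a multiple of $c_2$ which vanishes at $\mathbf V$. It is zero because $c_2(\mathbf V)\neq0$.

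*Case B: neither arc lies on a conic through $\mathbf Z$.* The first two identities of (3.2) are then automatic. The quartic $T(\mathbf X;\mathbf X)$ vanishes on both arcs and is singular at $\mathbf Z$. Suppose it is nonzero.

If the arcs lay on different components, these would be two conics, one of them through $\mathbf Z$. So they lie on one irreducible component $C$, of degree $n=3$ or $4$. The projection of $C$ from $\mathbf Z$ has degree $j\le2$. When $j=2$, let $\iota$ be its involution.

Put $T^s(\mathbf X;\mathbf Y)=T(\mathbf X;\mathbf Y)+T(\mathbf Y;\mathbf X)$, which is nonzero. Both versions of (3.3) extend algebraically to $C$, so $T^s(\cdot\,;\mathbf W)$ vanishes on $t_{\mathbf W}$. For generic $\mathbf W\in C$ this form is nonzero, because $C$ lies on no conic. Its zero set is therefore $t_{\mathbf W}\cup m_{\mathbf W}$, with $m_{\mathbf W}$ a line through $\mathbf Z$. By the symmetry of $T^s$, outside finitely many points of $C$,
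$$\mathbf V\in t_{\mathbf W}\cup m_{\mathbf W}\iff\mathbf W\in t_{\mathbf V}\cup m_{\mathbf V}.\tag{3.4}$$

Let $n^*\ge3$ be the class of $C$. A generic $\mathbf V\in C$ lies on $n^*-2$ tangents other than $t_{\mathbf V}$. By (3.4) their contact points lie on $m_{\mathbf V}$, so $n^*-2\le j$. There are three possibilities.

- **$n^*=4$, $j=2$.** The contact points are $\mathbf W$ and $\iota\mathbf W$. If $n=4$, the tangents at these points share both residual points of $t_{\mathbf W}\cap C$. Then a generic tangent is a bitangent, which is impossible. If $n=3$, then $C$ is a nodal cubic, smooth at $\mathbf Z$. In its group law $2\mathbf W=2\iota\mathbf W$ and $\mathbf W+\iota\mathbf W+\mathbf Z=0$. So $4\mathbf W$ is constant, which is impossible.

- **$n^*=3$, $j=2$.** The contact point defines a map $\tau:C\to C$ of degree $n-2$. Apply (3.4) to $\mathbf W=\iota\tau\mathbf V\in m_{\mathbf V}$. It shows that one of $\iota\tau$, $\tau\iota\tau$, $(\iota\tau)^2$ is the identity. Hence $n=3$ and $C$ is a cuspidal cubic. In its additive parameter, $\tau$ and $\iota$ have slopes $-\frac12$ and $-1$. So none of these maps is the identity.

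- **$n^*=3$, $j=1$.** A quartic of class three is tricuspidal and has no triple point. So $C$ is a cubic with a cusp at $\mathbf Z$.

It remains to exclude the last possibility. Completing the cube, choose a frame with $[e_1,e_2]=ce_2$ and a 1-form $\theta$ on $\mathcal N$ such that $\zeta=du-\theta$ satisfies
$$\zeta(V)=v^3,\quad\zeta(W)=w^3,\qquad V=e_1+ve_2,\quad W=e_1+we_2.$$
Then $\zeta(e_1)=-vw(v+w)$ and $\zeta(e_2)=v^2+vw+w^2$. The equation $d\zeta=-d\theta$ reads
$$(2v+w)(e_1v+w\,e_2v)+(v+2w)(e_1w+v\,e_2w)=c(v^2+vw+w^2)+c_0,$$
with $c,c_0$ functions on $\mathcal N$.

At a fixed point, $e_iv$ is a function of $v$ and $e_iw$ is a function of $w$. The equation shows that $e_2v$, $e_1v+2v\,e_2v$ and $v\,e_1v$ are polynomials of degree at most two in $v$. So each $e_iv$ is affine in $v$, and likewise for $w$. Comparing coefficients gives
$$e_1v=(\tfrac c2-\vartheta)v,\quad e_2v=-2\vartheta,\qquad e_1w=(\tfrac c2+\vartheta)w,\quad e_2w=2\vartheta$$
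for a function $\vartheta$ on $\mathcal N$. Applying $[e_1,e_2]=ce_2$ to $v$ and to $w$ gives $e_1\vartheta=\frac32c\vartheta\mp\vartheta^2$ with both signs. So $\vartheta=0$, and $v,w$ satisfy the same first-order system. Therefore $S_{\mathbf V}$ and $S_{\mathbf W}$ are given by the same formula on $C$. This means $T^s(\cdot\,;\mathbf W)=0$ on $C$, a contradiction. ∎

We now integrate (3.2). Replace $\partial$, acting on the tangent components, by a torsion-free connection $\nabla=\partial+\Xi$. This adds
$$\phi\,Y\wedge\Xi(X,Y)-\psi\,X\wedge\Xi(X,Y)$$
to $T$ and preserves (3.2). The map
$$\Xi\longmapsto Y\wedge\Xi(X,Y)\tag{3.5}$$
is injective between six-dimensional spaces. So we can remove from $T$ the terms containing $\phi$ but not $\psi$. Then $T(\mathbf X;\mathbf X)=0$ forces
$$T(\mathbf X;\mathbf Y)=(X\wedge Y)\,\big(t(X,Y)+\psi\gamma(X)+\mu\phi\psi\big),$$
with a bilinear form $t$, a 1-form $\gamma$ and a function $\mu$ on $\mathcal N$.

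The first two identities of (3.2) now say that the lines spanned by $\mathbf W$ and $\mathbf V$ are parallel for, respectively,
$$\begin{aligned}D^+_X\mathbf Y&=\big(\nabla_XY+\gamma(X)Y+\mu\psi X,\ X\psi-t(X,Y)\big),\\ D^-_X\mathbf Y&=\big(\nabla_XY+\gamma(Y)X+\mu\psi X,\ X\psi-t(Y,X)\big).\end{aligned}$$
Each arc contains four points in general position, so both curvatures $R^\pm$ are multiples of the identity. Put $\nu_\pm=d\mu\pm\mu\gamma$ and $\sigma(X,Y)=t(X,Y)-t(Y,X)$. Then
$$R^\pm(X,Y)\mathbf Z=\big(\nu_\pm(X)Y-\nu_\pm(Y)X,\ \mp\mu\sigma(X,Y)\big).$$
Hence $\mu$ is constant, $\mu\gamma=0$ and $R^\pm=\mp\mu\sigma\cdot\mathrm{id}$.

If $\mu=0$, both connections are flat. Rescale $\mathbf V$ and $\mathbf W$ to be parallel. Then $\nabla_VW=-\gamma(V)W=\nabla_WV$, and Lemma 3.2 applies.

If $\mu\ne0$, then $\gamma=0$ and $D^+-D^-$ is trace-free. So $\operatorname{tr}R^+=\operatorname{tr}R^-$, which gives $\sigma=0$. Thus $D^+=D^-$ is flat. In a parallel frame, $\mathbf V$ and $\mathbf W$ are proportional to vectors $\mathbf v(q)$ and $\mathbf w(p)$. The vector $\mathbf Z$ becomes a function $\mathbf n$ with $X\mathbf n=(\mu X,0)$, so $[\mathbf n]$ is a projective chart on $\mathcal N$. By (2.5), the vector $(X,Xu)=\mu^{-1}X\mathbf n+(Xu)\mathbf n$ lies in the span of $\mathbf v$ and $\mathbf w$. Hence $du=-\mu^{-1}d\ln\det(\mathbf v,\mathbf w,\mathbf n)$, which is (ii).

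### 3.4 One arc is a line

By the mirror, let $\Gamma_1$ be a line. Then $f=\theta(V)$ for a 1-form $\theta$ on $\mathcal N$. Put $\zeta=du-\theta$ and $\Omega=-d\theta$. We have $\zeta(V)=0$. Since $\tilde\ell\neq0$, we can rescale $W$ so that $\zeta(W)=1$. The equation $d\zeta=\Omega$ gives
$$[V,W]\equiv\Omega(W,V)\,W\pmod V.\tag{3.6}$$

Taken at two values of $p$, this shows that $v_a$ and $v_b$ are quadratic polynomials in $v$ with coefficients on $\mathcal N$. Since (3.5) is bijective, there is a torsion-free connection $\nabla$ for which every direction $V(q)$ is parallel. Its curvature is $\rho\cdot\mathrm{id}$ for a 2-form $\rho$.

**Lemma 3.4.** *If $\Gamma_2$ is also a line, then $\rho=0$.*

*Proof.* The Hessian $\nabla du_p$ is symmetric and annihilates $V$, so $\nabla du_p=c\,du_p\otimes du_p$. Use $(x,y)$ as coordinates on $\mathcal N$ at fixed $(q,p)$. Then $\rho=0$ if and only if $c_y=0$.

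Evaluate the Hessian equation and its first two $q$-derivatives on $(\partial_y,\partial_y)$. The first two results give $\nabla_{\partial_y}\partial_y=(s_y/s)\partial_y$. The third gives $2cs=(\tilde z_y/s)_y$, where $\tilde z=u_{pqq}=B_p+zB_y$. Since $\tilde P=2rs$, we have $\tilde z_y=s(2r+B_y)$ and $rB_{yy}=2(rs)_x$. Hence $c=(\ln rs^2)_x$, and Lemma 2.2 gives $c_y=0$. ∎

Choose an area form $\mathrm{vol}$ with $\Omega=\epsilon\,\mathrm{vol}$, $\epsilon\in\{0,1\}$. Define $\gamma,\varrho,\omega$ by
$$\nabla\mathrm{vol}=\gamma\otimes\mathrm{vol},\qquad\rho=\varrho\,\mathrm{vol},\qquad\omega=\mathrm{vol}(W,\cdot).$$
Then $d\gamma=-2\rho$. Let $E$ be the symmetric part of $\nabla\gamma-\frac12\gamma\otimes\gamma$.

Equation (3.6) holds for infinitely many directions $V$, so
$$\nabla_XW=\epsilon\,\omega(X)W+\lambda X\tag{3.7}$$
for some $\lambda(p,a,b)$. With $G=\lambda+\frac12\gamma(W)$ we get $d\omega=2G\,\mathrm{vol}$. The Ricci identity for (3.7) is
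$$d\lambda=\big(\epsilon(\lambda+2G)-\varrho\big)\omega.$$
Rewriting it in terms of $G$, and taking its exterior derivative, gives
$$dG=(3\epsilon G-\tfrac12\varrho)\,\omega+\tfrac12G\gamma+\tfrac12E(\cdot,W),\tag{3.8}$$
$$\epsilon\big(6G^2+E(W,W)\big)=2\varrho G+d\varrho(W).\tag{3.9}$$

**Case $\epsilon=0$.** If $\rho\ne0$, take $\mathrm{vol}=\rho$. Then (3.9) gives $G=0$, and (3.8) gives $E(X,W)=\mathrm{vol}(W,X)$. This is impossible, because $E$ is symmetric and the $W(p)$ span the tangent plane.

So $\nabla$ is flat and $\lambda=\lambda(p)$. Gauge away $\theta$, and choose affine coordinates and $q$ so that $V=\partial_a+q\partial_b$. If $\lambda=0$, Lemma 3.2 applies. Otherwise $W$ generates homotheties with a centre $(a_0(p),b_0(p))$, and
$$u=\lambda^{-1}\ln\big(b-b_0-q(a-a_0)\big).$$
The centre moves because $w_p\ne0$. So the affine coordinates and $p$ can be chosen with $a_0=p$. This is (v), or (ii) if $\lambda$ is constant.

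**Case $\epsilon=1$.** We first show that $G$ is independent of $p$. Let $\mathbb L$ be the field of meromorphic germs on $\mathcal N$, and let $\mathbb F=\mathbb L(W^1,W^2,G)$. If $G_p\ne0$, then $G$ is transcendental over $\mathbb L$. Write $O_k$ for a polynomial of degree at most $k$ in $W^1,W^2,G$ over $\mathbb L$. By (3.7) and (3.8),
$$dW^i=W^i\omega+O_1,\qquad dG=3G\omega+O_1.\tag{3.10}$$

Suppose $E=0$. Differentiating (3.9) and eliminating $d\varrho(W)$ gives $30G^2\omega=G\,O_1+O_1$. Take a valuation of $\mathbb F/\mathbb L$ at which $G$ has a pole. By (3.9), $W$ has a higher pole. The left side then has a higher pole than the right side, a contradiction.

Suppose $E\ne0$. Differentiating (3.9) and eliminating $E(W,W)$ gives $G^2\omega=O_2$. So the Zariski closure of $(W,G)$ over $\mathbb L$ meets the plane at infinity within the finite set $G=E(W,W)=0$. It is therefore a curve. Take a place at which $G$ has a pole. By (3.9), some component $t=W^i$ has a pole of maximal order among $W^1,W^2,G$. The Puiseux expansion is then $G=gt^k+\cdots$, with $g\ne0$ and $0<k\le1$. Choose a vector field $X$ on $\mathcal N$ with $\omega(X)=t$. By (3.10), $Xt=t^2+O(t)$ and $XG=3Gt+O(t)$. Comparing leading terms gives $k=3$, a contradiction.

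Thus $G_p=0$. Differentiating (3.8) in $p$ yields
$$(6G-\varrho)\,\mathrm{vol}(W_p,\cdot)+E(W_p,\cdot)=0.\tag{3.11}$$

- If $\Gamma_2$ is not a line, the vectors $W_p$ span the tangent plane. So $E=0$ and $\varrho=6G$. Now (3.9) reads $d\varrho(W)=-6G^2$. The $W(p)$ lie on no affine line, so $G=0$.
- If $\Gamma_2$ is a line, then $\varrho=0$ by Lemma 3.4. By (3.9), $E(W,W)$ is constant along an affine line missing the origin. Hence $E(W_p,\cdot)=0$. Now (3.11) gives $G=0$, and (3.9) gives $E=0$.

In both cases $G=\varrho=0$, so $\nabla$ is flat and $\omega,\gamma$ are closed. Write $\omega=d\ln g$ and replace $W$ by $W/g$. Then $\nabla_XW=-\frac12\gamma(W)X$. Rescale $V$ so that $\nabla_XV=-\frac12\gamma(X)V$. Then $[V,W]=0$, and Lemma 3.2 applies.

### 3.5 Petrov–Penrose types

Each of the five potentials solves a system (2.5), by its derivation. It remains to compute $\kappa$ and $\Delta$ and to count the congruences. In types D and III the polynomial $Q$ has only one root. In type II the other root is $z-\delta$, where $\delta=2\Delta/\kappa$. By (2.2), it defines a congruence exactly when
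$$\mathcal X\delta=(B_y-r+\delta_x)\delta,\qquad\mathcal Y\delta=(A_x-s+\delta_y)\delta.\tag{3.12}$$

**Families (i) and (ii).** In (i), $A$ is linear in $x$ and $B$ is linear in $y$. In (ii), put $\Lambda=\det(\mathbf v,\mathbf w,\mathbf n)$ with $\mathbf n=(1,a,b)$. The linear forms $\Lambda,\Lambda_p,\Lambda_{pp}$ in $\mathbf n$ vanish on $\mathbf v$, so they are dependent. Hence $A+x^2/c$ is affine in $x$, and likewise $B+y^2/c$ is affine in $y$.

So $\kappa=0$ in both families. The arcs $\Gamma_1,\Gamma_2$ are, up to a projectivity, the curves named in the table. Lemma 2.1 gives the stated condition.

**Family (iii).** Put $t=q-p$ and
$$\xi=\frac{b-qa+\frac12(F+H)}{t}+\frac{H'}2,\qquad\eta=\frac{b-pa+\frac12(F+H)}{t}-\frac{F'}2.$$
Then $\xi_q=-\eta/t$, $\eta_p=\xi/t$, $\xi_p=\xi/t+H''/2$ and $\eta_q=-\eta/t-F''/2$. A shift $\sigma(q,p)$ gives $x=\xi^2$ and $y=-\eta^2$. Thus
$$A=\frac{2\xi^2}t+H''\xi,\quad B=\frac{2\eta^2}t+F''\eta,\quad z=-\frac{2\xi\eta}t,\quad4\kappa=\frac{F''}{\eta^3}-\frac{H''}{\xi^3}.\tag{3.13}$$
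The substitution $(\xi,H)\to(-\xi,-H)$ preserves $x,A,B$ and reverses $z$. So $-z$ also solves (2.2). The type is $[\mathrm{II}]^{nee}$ unless $F''=H''=0$, in which case $Q=0$.

**Family (iv).** Put $D=F+H$, $\xi=(b-qa-p)^{-1}$, $\eta=a\xi$, $m=H'+D\xi$ and $\tilde m=F'+D\eta$. Then
$$\partial_x=-\frac\xi m\partial_\xi,\quad\partial_y=-\frac\eta{\tilde m}\partial_\eta,\quad A_x=2\xi+\frac{H''}m,\quad B_y=2\eta+\frac{F''}{\tilde m},$$
$$\kappa=\frac{\eta(2\tilde m^2-DF'')}{\tilde m^3}-\frac{\xi(2m^2-DH'')}{m^3},\qquad\Delta=\frac{F''\eta m}{\tilde m^2}-\frac{H''\xi\tilde m}{m^2}.$$
So $\kappa\ne0$, and $\Delta=0$ exactly when $F''=H''=0$.

In type II we may assume $H''\neq0$, by the mirror. Equations (3.12) are rational in $\xi,\eta$, so they can be tested at any complex values. At a point with $\eta=0$, $2m^2=DH''$ and $\xi\ne0$, we have $\kappa=0\ne\Delta$. Hence $\delta$ has a pole, of order $k\geq1$ say, along a hypersurface on which generically $\xi\eta m\tilde m\neq0$. One of $\partial_x,\partial_y$ is transverse to it. Then $\delta\delta_x$ or $\delta\delta_y$ has a pole of order $2k+1$, while the other terms of (3.12) have order at most $k+1$. So (3.12) fails.

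**Family (v).** Put $\xi=(b-qa+qp+K)^{-1}$, $\eta=(a-p)\xi$, $c=q+K'$, $m=H'-cH\xi$ and $N=cH''-H'K''$. Then
$$\partial_x=-\frac\xi m\partial_\xi,\quad\partial_y=-\frac1H\partial_\eta,\quad A_x=-2c\xi+\frac{H''-HK''\xi}m,\quad B_y=2\eta,$$
$$\kappa=\frac{2H'm^2-H^2N\xi}{Hm^3},\qquad\Delta=\frac{H\xi\,(H''-HK''\xi+N\eta)}{m^2}.$$
So $\kappa\neq0$, and $\Delta=0$ exactly when $H''=K''=0$. Otherwise $N\ne0$. Then $\kappa$ vanishes at a value of $\xi$ with $\xi m\ne0$, where $\Delta\neq0$ for generic $\eta$. The same pole argument excludes (3.12).

This completes the proof of Theorem 3.1. ∎

**Remark.** For (iii), and for (iv) with $F=q$, $H=p$, the equation $u_{qp}=z(q,p,u_p,u_q)$ is equivalent to a member of Goursat's list of Darboux integrable equations [9]. Goursat assumes intermediate integrals, that is, whole families of compatible constraints. Here only the two constraints $u_{pp}=A$ and $u_{qq}=B$ are assumed.

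## 4 Spaces of the types $[\mathrm{II}]^{nee}\otimes[\mathrm D]^{nn}$, $[\mathrm{III}]^{ne}\otimes[\mathrm O]^{n}$ and $[\mathrm D]^{ne}\otimes[\mathrm D]^{nn}$

### 4.1 A nontwisting intersection

For $\kappa\ne0$ the next lemma restates [1, Theorems 3.7–3.9] in terms of $u$.

**Lemma 4.1.** *If $rs=0$, then up to gauge one of the following holds.*

- *$r=s=0$ and $u=\Phi(q,b)+\Psi(p,a)$ with $\Phi_{qb}\Psi_{pa}\neq0$. The SD type is $[\mathrm D]^{nn}$.*
- *$r=0\neq s$, $A=0$ and $u=pa+p\Phi(q,b)+\Psi(q,b)$ with $\Phi_{qb}\ne0$.*

*Proof.* If $r=s=0$, gauge $z$ to zero. By (2.4) the directions of $V$ and $W$ are fixed. Taking $V=\partial_b$ and $W=\partial_a$ gives the first form.

Otherwise assume $r=0\ne s$, by the mirror. The $x$-derivative of the second equation of (2.2) is $A_{qx}+zA_{xx}=0$. So $A_{qx}=A_{xx}=0$, and $A$ can be gauged away. Then $u$ is affine in $p$. By (2.4) the direction of $W$ is fixed, and $W=\partial_a$ gives $u_{qa}=0$. This yields the second form. ∎

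### 4.2 Type $[\mathrm{II}]^{nee}\otimes[\mathrm D]^{nn}$

**Theorem 4.2.** *A space has the type $[\mathrm{II}]^{nee}\otimes[\mathrm D]^{nn}$ if and only if its metric can be written as (2.1) with*
$$A=\frac{2x}{q-p}+g_1(p)\sqrt x,\qquad B=-\frac{2y}{q-p}+g_2(q)\sqrt{-y},\qquad(g_1,g_2)\neq(0,0),\tag{4.1}$$
*or with*
$$A=0,\qquad B=g(q)\sqrt{\Pi(p,y)},\qquad g\ne0.\tag{4.2}$$
*Here $\Pi$ is a quadratic polynomial with constant coefficients which defines a smooth conic. For (4.1) the expanding congruences are $z=\pm2\sqrt{-xy}/(q-p)$. For (4.2) they are the slopes of the two tangents from $(p,y)$ to the conic, which in the neutral case must be real.*

*Proof.* If one expanding congruence has $rs\ne0$, then Theorem 3.1 and (3.13) give (4.1). They also show that (4.1) has the stated type.

Otherwise Lemma 4.1 gives $A=0$. Then both roots $z_\pm$ of $Q$ are independent of $x$. The second equation of (2.2) says that, for fixed $q$, the curves $dy/dp=z_\pm$ are straight lines. The equation $Q(z_\pm)=0$ says that $B$ is affine along them. Since $B_{yy}\neq0$, the graph of $B(q,\cdot,\cdot)$ is a nonplanar doubly ruled surface. It is therefore a smooth quadric.

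Suppose the quadric contains the vertical point at infinity. Then $B$ is rational in $y$ and the lines form two pencils, so $\delta=z_+-z_-$ is affine in $y$. The first equation of (2.2) gives $\delta_q+B\delta_y=B_y\delta$, hence $B_{yy}\delta=\delta_{qy}$. Thus $B_{yy}$ either vanishes or has a simple pole in $y$. The first is excluded, and the second is impossible for rational $B$.

So $B=B_0+\sqrt\Pi$, with $B_0$ affine and $\Pi$ quadratic in $(p,y)$, and the lines are the tangents of the smooth conic $\Pi=0$. The coefficients may still depend on $q$. A change of $q$ and a shift $\sigma_0(q)+p\sigma_1(q)$ remove $B_0$.

Along the tangent with contact point at $p=p_*$, the function $B$ is proportional to $p-p_*$, and $z_y=1/(p-p_*)$. Hence $B_p+zB_y=Bz_y$. The first equation of (2.2) reduces to $z_q=0$, which says that the conic is independent of $q$. This proves that (4.2) is necessary and sufficient in this case. ∎

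### 4.3 Type $[\mathrm{III}]^{ne}\otimes[\mathrm O]^{n}$

**Theorem 4.3.** *The metrics of the type $[\mathrm{III}]^{ne}\otimes[\mathrm O]^n$ are exactly the metrics (2.3) with $u$ from family (i), from family (ii), or of the form*
$$u=pa+b\,\big(pq+F(q)\big),\qquad F''\ne0.\tag{4.3}$$

*Proof.* Such a metric has the form (2.1) by [1, Theorem 3.10]. Theorem 3.1 covers $rs\neq0$.

Otherwise Lemma 4.1 and $\kappa=0$ give $A=B_{yy}=0$. Then $B$ and $z=-B_{pp}/(2B_{py})$ are affine in $y$. Along the strings, $y$ therefore solves an inhomogeneous linear system. So $u_q=y_0+by_1$ for a suitable coordinate $b$, where $y_0(q,p)$ and $y_1(q,p)$ are affine in $p$. Gauge away $y_0$. Since $s\ne0$, a change of $q$ gives $y_1=p+F'$. This yields (4.3), for which $\kappa=0$ and $\Delta=F''/(p+F')^2$. ∎

### 4.4 Type $\{[\mathrm D]^{ne}\otimes[\mathrm D]^{nn},[--,--,++,++]\}$

**Theorem 4.4.** *The metrics of this type are exactly the metrics (2.3) with*
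$$u=(q+p)\ln(b-qa-p)-q\ln a\qquad\text{or}\qquad u=p\ln(b-qa+qp).\tag{4.4}$$
*These two metrics are not locally isometric.*

*Proof.* By Theorem 3.1, the potential is (iv) or (v) with affine $F,H,K$. Affine changes of $q$, $p$ and $(a,b)$ give $F=q$, $H=p$ and $K=0$.

Up to a common sign, the Ricci eigenvalues of (2.1) are $A_{xx}$ and $-B_{yy}$. For the second potential, $B_{yy}=-2/p$ is constant along the nonexpanding SD strings. For the first, neither $A_{xx}=-2\xi/m$ nor $B_{yy}=-2\eta/\tilde m$ is. ∎

## 5 Concluding remarks

Theorem 3.1 and Lemma 4.1 contain every analytic metric (2.1) which is not conformally flat and has more than one SD congruence. The cases left open in [1] are summarized below.

| Type | Metric | Free data |
|---|---|---|
| $\{[\mathrm{II}]^{ne}\otimes[\mathrm D]^{nn},[--,--,++,++]\}$ | (iv), (v) | 2 functions of 1 variable |
| $\{[\mathrm D]^{ne}\otimes[\mathrm D]^{nn},[--,--,++,++]\}$ | (4.4) | none |
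| $[\mathrm{II}]^{nee}\otimes[\mathrm D]^{nn}$ | (4.1) | 2 functions of 1 variable |
| | (4.2) | 1 function of 1 variable and a conic |
| $[\mathrm{III}]^{ne}\otimes[\mathrm O]^{n}$ | (i), (ii) | 2 plane curves, and a constant in (ii) |
| | (4.3) | 1 function of 1 variable |

Analyticity was used to prove that the list is complete. The same formulas with smooth free functions give smooth examples, but completeness in the smooth category is not claimed.

## References

[1] A. Chudecki, *Hyperheavenly spaces and their application in Walker and para-Kähler geometries: part I*, J. Geom. Phys. 179 (2022) 104591; arXiv:2107.09093.

[2] A. Chudecki, *Hyperheavenly spaces and their application in Walker and para-Kähler geometries: part II*, J. Geom. Phys. 188 (2023) 104826; arXiv:2211.03207.

[3] G. Bor, O. Makhmali, P. Nurowski, *Para-Kähler-Einstein 4-manifolds and non-integrable twistor distributions*, arXiv:2009.05975.

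[4] A. Chudecki, M. Dobrski, *An example of algebraically general para-Kähler Einstein space*, arXiv:2511.18391.

[5] A. Chudecki, *On geometry of congruences of null strings in 4-dimensional complex and real pseudo-Riemannian spaces*, arXiv:1610.02498.

[6] C. D. Hill, P. Nurowski, *Differential equations and para-CR structures*, arXiv:0909.2458.

[7] W. Kryński, *Webs and projective structures on a plane*, arXiv:1303.4912.

[8] M. Randall, *Local obstructions to projective surfaces admitting skew-symmetric Ricci tensor*, arXiv:1302.4155.

[9] E. Goursat, *Recherches sur quelques équations aux dérivées partielles du second ordre*, Ann. Fac. Sci. Toulouse (2) 1 (1899).
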